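\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Osc}{\mathrm{Osc}}

\begin{document}

\title[Singularity spectra of cascade functions]{The graph, range and level set spectra of $b$-adic cascade functions from one Fourier estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
X.~Jin computed the Hausdorff dimensions of the graph, the range and, in almost every direction, the level sets of a $b$-adic independent cascade function over its iso-H\"older sets. We derive the three formulas from a single second moment estimate, which analyticity makes uniform in the H\"older exponent. The proof also gives the level set spectrum in any prescribed non-vertical direction, including the horizontal one.
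\end{abstract}

\maketitle

\section{Introduction}

\subsection{The singularity spectra of a function}

Let $f$ be a continuous real function on a compact interval, and let $\Osc_f(B)$ be the diameter of $f(B)$. The H\"older exponents and the iso-H\"older sets of $f$ are
\[
h_f(x)=\liminf_{r\to0^+}\frac{\log\Osc_f(B(x,r))}{\log r},\qquad E_f(h)=\{x:h_f(x)=h\}.
\]
Write $G_f(E)=\{(x,f(x)):x\in E\}$ and $R_f(E)=f(E)$. For $\theta\in(-\pi/2,\pi/2)$, identify the line $l_\theta=\R\cdot(\sin\theta,\cos\theta)$ with $\R$. Let $R_{f,\theta}(E)$ be the orthogonal projection of $G_f(E)$ on $l_\theta$, and let $L^y_{f,\theta}(E)$ be the part of $G_f(E)$ that projects to $y$. The choice $\theta=0$ gives the usual range and level sets. When $E=E_f(h)$ we write $G_f(h)$, $R_f(h)$, $R_{f,\theta}(h)$ and $L^y_{f,\theta}(h)$.

The dimensions of these sets, as functions of $h$, are the graph, range and level set singularity spectra introduced by Jin \cite{Jin}. They are multifractal counterparts of classical quantities for Gaussian processes \cite{Ber,Ka}. They will be expressed through
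\[
\tau_f(q)=\liminf_{r\to0^+}\frac{\log\sup\sum_i\Osc_f(B_i)^q}{\log r},\qquad \tau_f^*(h)=\inf_{q\in\R}\big(qh-\tau_f(q)\big).
\]
Here $(B_i)$ runs over the families of disjoint closed intervals of radius $r$ centred at points near which $f$ is not constant.

\subsection{A general upper bound}

The upper bounds come from a classical covering argument (see \cite[Chapter 10]{Ka} and \cite{Jin}), which we recall in Section~\ref{sec:upper}.

\begin{theorem}\label{upper}
Suppose that $h_f\ge h>0$ on $E$, and let $d=\dim_HE$.
\begin{itemize}
\item[(a)] We have $\dim_HR_f(E)\le (d/h)\wedge1$ and $\dim_HG_f(E)\le (d/h)\vee d$. If $h\le1$, then also $\dim_HG_f(E)\le d+1-h$.
\item[(b)] If $h\le d$, then $\dim_HL^y_{f,\theta}(E)\le d-h$ for every $\theta$ and Lebesgue almost every $y$.
\end{itemize}
\end{theorem}

\subsection{Main result}

Let $F$ be a $b$-adic independent cascade function. Its definition and the assumptions (H1)--(H3) are given in Section~\ref{sec:cascade}. Taken together, these assumptions are equivalent to (A1)--(A3) of \cite{Jin}.

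\begin{theorem}\label{main}
Assume (H1)--(H3).
\begin{itemize}
\item[(a)] Almost surely, for all $h\in J_F=\{h>0:\tau_F^*(h)>0\}$,
\begin{align*}
\dim_HG_F(h)&=\Big(\frac{\tau_F^*(h)}h\wedge\big(\tau_F^*(h)+1-h\big)\Big)\vee\tau_F^*(h),\\
\dim_HR_F(h)&=\frac{\tau_F^*(h)}h\wedge1,
\end{align*}
and the whole graph has Hausdorff, packing and box dimension $1-\tau_F(1)$.
\item[(b)] Fix $\theta\in(-\pi/2,\pi/2)$. Almost surely, for all $h\in(0,1)$ with $\tau_F^*(h)>h$, the set $R_{F,\theta}(h)$ carries a nonzero measure $\mu^R_{h,\theta}$, absolutely continuous with respect to Lebesgue measure on $l_\theta$, such that
\[
\dim_HL^y_{F,\theta}(h)=\tau_F^*(h)-h\quad\text{for $\mu^R_{h,\theta}$-almost every }y.
\]
Moreover, almost surely, this holds for Lebesgue almost every $\theta$, simultaneously for all such $h$.
\end{itemize}
\end{theorem}

Part (a) and the last assertion of (b) form the main theorem of \cite{Jin}; the graph and range spectra were published in \cite{Jin11}. The case $\theta=0$ of (b) is left open in \cite{Jin}.

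The difficulty is to obtain the lower bounds for uncountably many $h$ at once. Jin works with a family of random measures $\mu_q$ and bounds Riesz energies on the graph, on the range and on the slices. He controls the supremum over $q$ by chaining over the generations of the cascade. This requires estimates on increments of the kernels in several regimes and a count of pairs of cylinders. The slices need a further integration in $\theta$.

The present proof avoids these steps by three observations.
\begin{itemize}
\item[(1)] One weighted $L^2$ bound on the Fourier transforms of the projected measures (Proposition~\ref{key}) gives both the range and the level sets. The graph then follows without any estimate in the plane.
\item[(2)] For a single $q$, this bound is a direct second moment computation. We remove from the coding space a deterministic family of small gaps, and the increment of $F$ across a gap is independent of the measure that remains.
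\item[(3)] The Fourier transforms are holomorphic in $q$ and obey a crude bound in a complex disc. This is enough to turn an estimate on average over $q$ into an estimate for every $q$.
\end{itemize}

Several ingredients are borrowed. From \cite{Jin} we keep the restriction of $\mu_q$ to Cantor-like sets and the use of the randomness of one subtree lying between two points. Related arguments for monofractal and planar cascade processes appear in \cite{BM,Jin12,Jin14}. The Fourier approach to occupation densities goes back to Berman \cite{Ber} and Kahane \cite{Ka}. Analytic dependence on $q$ is due to Biggins \cite{Big} and was used in multifractal analysis by Barral \cite{Bar}. The decay of characteristic functions is obtained by Liu's method \cite{Liu}. Like \cite{Jin}, we take as known the construction of $F$ \cite{BJM} and its ordinary singularity spectrum \cite{BJ}. Every other fact about cascades is proved here.

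Section~\ref{sec:cascade} describes $F$ and the measures $\mu_q$. Section~\ref{sec:main} deduces Theorem~\ref{main} from Proposition~\ref{key}. Theorem~\ref{upper} is proved in Section~\ref{sec:upper} and Proposition~\ref{key} in Section~\ref{sec:key}. Section~\ref{sec:lemmas} contains the proofs of three preliminary lemmas of a standard kind.

\section{$b$-adic independent cascade function}\label{sec:cascade}

\subsection{Coding space}

Fix $b\ge2$ and $\A=\{0,\dots,b-1\}$. Let $\A^*$ and $\Sigma$ be the sets of finite and of infinite words. We write $|w|$ for the length of $w$, $[w]\subset\Sigma$ for its cylinder, $t|_n$ for the prefix of $t$ of length $n$, and $k^n$ for the letter $k$ repeated $n$ times. The relation $u\succeq w$ means that $w$ is a prefix of $u$. A function on $[0,1]$ is also regarded as a function of finite or infinite words, through $t\mapsto\sum_nt_nb^{-n}$.

\subsection{The cascade function}

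Let $(W,L)$ be a random element of $\R^b\times(0,1)^b$ with $\E\sum_jW_j=\E\sum_jL_j=1$. We assume:
\begin{itemize}
\item[(H1)] $\E\sum_j|W_j|^{p_0}<1$ for some $p_0\in(1,2]$;
\item[(H2)] the $W_j$ are almost surely nonzero, and the $|W_j|$ and $L_j$ have finite moments of all real orders;
\item[(H3)] $\PP(\sum_jW_j=1)<1$.
\end{itemize}
Attach an independent copy of $(W,L)$ to each $w\in\A^*$. If $T=(T_j)_{j\in\A}$ is a function of $(W,L)$, let $T_j(w)$ be its copy at $w$, and put $T_u=\prod_{n=1}^{|u|}T_{u_n}(u|_{n-1})$. For $T\ge0$ we have
\begin{equation}\label{product}
\E\sum_{|u|=n}T_u=\Big(\E\sum_jT_j\Big)^n.
\end{equation}

For $U\in\{W,L\}$, consider the piecewise linear function on $[0,1]$ that vanishes at $0$ and has increment $U_u$ on the $b$-adic interval coded by $u$, for each $u$ of length $n$. By \cite{BJM} (see also \cite[Theorems A and B]{BJ}), these functions converge in the uniform norm, almost surely and in $L^{p_0}$, to a function $F_U$. This limit is H\"older continuous of some deterministic positive order, and $F_L$ is strictly increasing. The cascade function is
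\[
F=F_W\circ F_L^{-1}.
\]
If $W=L$ almost surely, then $F$ is the identity and Theorem~\ref{main} is immediate. We exclude this case from now on.

A superscript $[w]$ or an argument $(w)$ denotes the copy of an object built from the subtree rooted at $w$. Thus
\begin{equation}\label{selfsim}
F_U(wt)=F_U(w)+U_wF_U^{[w]}(t).
\end{equation}
Put $Z_U=F_U(1)$, which has mean $1$, and $O=\Osc_{F_W}([0,1])$. The interval $I_w=F_L([w])$ has length $L_wZ_L(w)$, and $\Osc_F(I_w)=|W_w|O(w)$.

\begin{lemma}\label{decay}
\begin{itemize}
\item[(a)] For every $\sigma>0$ there is a constant $C$ such that $|\E e^{\ii(aZ_W+a'Z_L)}|\le C|a|^{-\sigma}$ for all $a\ne0$ and $a'\in\R$.
\item[(b)] Almost surely, $\inf_we^{\epsilon|w|}Z_L(w)>0$ for every $\epsilon>0$.
\end{itemize}
\end{lemma}

In particular $Z_W$ has a bounded density, so $F$ is nowhere locally constant.

\subsection{Multifractal analysis of $F$}

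The equation $\E\sum_j|W_j|^qL_j^{-\tau(q)}=1$ defines a concave analytic function $\tau$ on $\R$, with $\tau(0)=-1$ and $\tau(1)\le0<\tau(p_0)$. Put
\[
h(q)=\tau'(q),\qquad d(q)=q\tau'(q)-\tau(q),\qquad Q_{q,j}=|W_j|^qL_j^{-\tau(q)}.
\]
The set $J=\{q:d(q)>0\}$ is an open interval containing $0$.

\begin{proposition}[{Barral and Jin \cite[Theorem 1.1]{BJ}}]\label{formalism}
Almost surely, $\tau_F$ equals $\tau$ on $J$ and is continued beyond each finite endpoint of $J$ by the tangent line to $\tau$. Moreover, $\dim_HE_F(h)=\tau_F^*(h)$ for all $h\in J_F$.
\end{proposition}

For $q\in J$, concavity gives $\tau_F^*(h(q))=d(q)$. It also gives $0<d(q)\le p_0h(q)-\tau(p_0)$, so that $h(q)>0$. Hence $h(J)\subset J_F$.

The set $J_F$ may contain up to two more points. Suppose that $h\in J_F$ lies below the interval $h(J)$, and put $d=\tau_F^*(h)$. Then $qh-\tau_F(q)$ decreases to $d$ as $q\to+\infty$. We have $\sup J=\infty$, since otherwise $d\le d(\sup J)=0$. Let $q\to\infty$ in
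\[
\E\sum_j\big(|W_j|L_j^{-h}\big)^qL_j^{qh-\tau(q)}=1.
\]
Fatou's lemma shows that $|W_j|\le L_j^h$ almost surely. Dominated convergence then shows that the weights
\[
Q_{+\infty,j}=\mathbf 1_{\{|W_j|=L_j^h\}}L_j^d
\]
have total expectation $1$. These two properties determine $h$. In this case we add to $J$ an isolated point $+\infty$, with $h(+\infty)=h$ and $d(+\infty)=d$. Symmetrically, an element of $J_F$ above $h(J)$ gives an isolated point $-\infty$. Let $\bar J$ be the resulting parameter set. Then
\[
J_F=h(\bar J),\qquad \tau_F^*(h(q))=d(q)\le1\quad(q\in\bar J).
\]
For $q\in\bar J$ put $\chi(q)=-\E\sum_jQ_{q,j}\log L_j>0$. We have
\begin{equation}\label{means}
\begin{split}
\E\sum_jQ_{q,j}\log|W_j|&=-h(q)\chi(q),\\
\E\sum_jQ_{q,j}\log Q_{q,j}&=-d(q)\chi(q).
\end{split}
\end{equation}
This is clear for infinite $q$, and for finite $q$ it follows by differentiating the equation that defines $\tau$.

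\begin{remark}
The argument of \cite{Jin} is written for $h\in h(J)$, but the extra points do occur. For instance, take $b=2$, $L_j=1/2$, and independent $W_j$ equal to $3/5$ or $1/5$ with probabilities $3/4$ and $1/4$. Then $h(+\infty)=\log_2(5/3)$ and $d(+\infty)=\log_2(3/2)$.
\end{remark}

\subsection{The measures $\mu_q$}

A \emph{window} at $q_0\in J$ is a closed disc $D\subset\mathbb C$ centred at $q_0$, such that $D\cap\R\subset J$ and $\tau$ is holomorphic near $D$. Its \emph{core} $D_0$ is the middle half of $D\cap\R$. At $q_0=\pm\infty$ we take $D=D_0=\{q_0\}$.

Put $\bar Q_j=\sup_{z\in D}|Q_{z,j}|$. These variables have all positive moments and decrease to $Q_{q_0,j}$ as $D$ shrinks. By dominated convergence, a strict moment inequality satisfied by $Q_{q_0}$ is therefore satisfied by $\bar Q$ once the window is small enough.

\begin{lemma}\label{martingale}
For each $q_0\in\bar J$ there is $p\in(1,2]$ such that the following holds for all small windows. We have $\E\sum_j\bar Q_j^p<1$. Almost surely, $\sum_{|u|=n}Q_{z,u}$ converges uniformly on $D$ to a limit $Y_z$. This limit has mean $1$, and $\bar Y=\sup_D|Y_z|$ belongs to $L^p$.

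Moreover, almost surely $Y_q>0$ for all $q\in J$.
\end{lemma}

Set
\[
\mu_z([u])=Q_{z,u}Y_z(u),\qquad M_u=\bar Q_u\bar Y(u)\ge\sup_{z\in D}|\mu_z([u])|.
\]
Almost surely, for all $q\in\bar J$, this defines a finite measure $\mu_q$ on $\Sigma$. It has no atoms, because $\E\sum_uM_u^p<\infty$.

Long runs of one letter carry little mass. Indeed, $\E Q_{q_0,k}<1$ for each letter $k$. So, given $\epsilon>0$, every small window satisfies $\rho:=\max_k\E\bar Q_k<1$ and $\rho^\epsilon\,\E\sum_j\bar Q_j<1$. By \eqref{product},
\begin{equation}\label{runs}
\E\sum_{u\in\A^*}M_{uk^{N+\lceil\epsilon|u|\rceil}}\le C\rho^N\qquad(k\in\A,\ N\ge0).
\end{equation}

\begin{lemma}\label{exponent}
Almost surely, for all $q\in\bar J$, we have $F_L(t)\in E_F(h(q))$ for $\mu_q$-almost every $t$.
\end{lemma}

\section{Proof of Theorem \ref{main}}\label{sec:main}

The point $(F_L(t),F_W(t))$ of the graph projects on $l_\theta$ to
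\[
X_\theta(t)=F_L(t)\sin\theta+F_W(t)\cos\theta.
\]
All the lower bounds come from the following estimate.

\begin{proposition}\label{key}
Let $q_0\in\bar J$, $s>0$ and $\alpha\ge0$ satisfy
\begin{equation}\label{condition}
sh(q_0)+\alpha<d(q_0).
\end{equation}
There exist $\delta>0$, a window at $q_0$, and random compact sets $K_1\subset K_2\subset\cdots\subset\Sigma$ with the following property. For each $\theta$, almost surely, for all $q\in D_0$, the measure $\mu_q$ is carried by $\bigcup_NK_N$, and for all $N$,
\begin{equation}\label{energy}
\sum_{w\in\A^*}\frac{e^{\delta|w|}}{L_w^{\alpha}}\int_\R\Big|\int_{[w]\cap K_N}e^{\ii\xi X_\theta}\,d\mu_q\Big|^2(1+|\xi|)^{s-1}\,d\xi<\infty.
\end{equation}
The exceptional null sets can be chosen jointly measurable in $(\theta,\omega)$.
\end{proposition}

For each rational pair $(s,\alpha)$, the parameters satisfying \eqref{condition} are covered by countably many cores. So we may fix $\theta$ and work on one almost sure event, on which the proposition applies to every $q\in\bar J$ and every rational pair with $sh(q)+\alpha<d(q)$.

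In the next two subsections, $q$ is any parameter with $\mu_q\ne0$. We write $h=h(q)$ and $d=d(q)$, and we let $\nu$ be the image of $\mu_q$ under $X_\theta$. By Lemma~\ref{exponent}, $\nu$ is carried by $R_{F,\theta}(h)$.

\subsection{The range}\label{sec:range}

Take $\alpha=0$, a rational $s$ with $0<s<(d/h)\wedge1$, and $N$ with $\mu_q(K_N)>0$. For $0<s<1$, the Riesz $s$-energy of a compactly supported finite measure $m$ on $\R$ is a constant multiple of $\int|\widehat m(\xi)|^2|\xi|^{s-1}d\xi$, and a set carrying a nonzero measure of finite $s$-energy has dimension at least $s$ \cite[Chapters 8 and 12]{Mat}. The term $w=\varnothing$ of \eqref{energy} shows that the image of $\mu_q|_{K_N}$ has finite $s$-energy. Hence
\begin{equation}\label{lowrange}
\dim_HR_{F,\theta}(h)\ge(d/h)\wedge1.
\end{equation}

\subsection{The level sets}\label{sec:level}

Suppose that $d>h$. Take $s=1$ and a rational $\alpha\in(0,d-h)$. By \eqref{energy}, the image of each $\mu_q|_{K_N}$ has a square integrable density. So $\nu$ is absolutely continuous.

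We can therefore disintegrate $\mu_q=\int\mu^y\,dy$, where $\mu^y$ is a finite measure on $X_\theta^{-1}(y)$. For a Borel set $B$, the image of $\mu_q|_B$ has density $y\mapsto\mu^y(B)$. By Plancherel's theorem, \eqref{energy} becomes
\[
\int_\R\sum_we^{\delta|w|}L_w^{-\alpha}\mu^y([w]\cap K_N)^2\,dy<\infty.
\]
Thus, for $\nu$-almost every $y$, there is $N$ such that $m=\mu^y|_{K_N}$ is nonzero, is carried by $F_L^{-1}(E_F(h))$, and satisfies
\[
\int\sum_{n\ge0}e^{\delta n}L_{t|_n}^{-\alpha}\,m([t|_n])\,dm(t)<\infty.
\]
Let $m'$ be the restriction of $m$ to a set of positive measure on which this integrand is bounded. Using Lemma~\ref{decay}(b), we get
\[
m'([w])\le Ce^{-\delta|w|}L_w^\alpha\le C'e^{-\delta|w|/2}|I_w|^\alpha\qquad(w\in\A^*).
\]

Let $I$ be an open interval. Its preimage under $F_L$ is the union of the cylinders $[w]$ with $w$ minimal such that $I_w\subset I$. There are at most $2b$ such words of each length, because their parent intervals meet $I$ without being contained in it. Summing gives $m'(F_L^{-1}(I))\le C''|I|^\alpha$.

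By the mass distribution principle, the projection of $L^y_{F,\theta}(h)$ on the horizontal axis has dimension at least $\alpha$. Letting $\alpha$ increase to $d-h$, we obtain
\begin{equation}\label{lowlevel}
\dim_HL^y_{F,\theta}(h)\ge d-h\quad\text{for $\nu$-almost every }y.
\end{equation}

\subsection{The case $\mu_q=0$}

By Lemma~\ref{martingale}, this can only happen for $q=\pm\infty$. The variables $Y_q(1^n0)$, $n\ge0$, are independent and identically distributed with mean $1$. So almost surely $\mu_q^{[w]}\ne0$ for some $w$.

By \eqref{selfsim}, the graph of $F$ over $I_w$ is the image of the graph of $F^{[w]}$ under an invertible diagonal affine map. This map preserves dimensions, and it preserves H\"older exponents at interior points. Also, $t\mapsto X_\theta(wt)$ is a nonconstant affine function of $X^{[w]}_{\theta_w}(t)$, where
\[
\tan\theta_w=(L_w/W_w)\tan\theta.
\]
The angle $\theta_w$ is independent of the subtree at $w$. Hence, almost surely, Sections~\ref{sec:range} and~\ref{sec:level} apply to $(F^{[w]},\theta_w)$ for every $w$. This gives \eqref{lowrange} and \eqref{lowlevel} for $F$, where $\nu$ is now the image of a nonzero $\mu_q^{[w]}$ under $t\mapsto X_\theta(wt)$. This measure is again absolutely continuous when $d>h$.

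\subsection{Conclusion}

Let $h\in J_F$. By Proposition~\ref{formalism}, $d=\tau_F^*(h)$ is the dimension of $E_F(h)$. So Theorem~\ref{upper} gives all the upper bounds for the spectra.

Part (b) follows from \eqref{lowlevel} with $\mu^R_{h,\theta}=\nu$; for $h\in h(J)$ this is the measure used in \cite{Jin}. The last assertion of (b) follows by Fubini's theorem, since the exceptional sets are jointly measurable.

The range formula is \eqref{lowrange} with $\theta=0$. For the graph there are two cases.
\begin{itemize}
\item If $d\le h$, the value claimed is $(d/h)\vee d$. The two coordinate projections of $G_F(h)$ are $R_F(h)$ and $E_F(h)$, which have dimensions $d/h$ and $d$.
\item If $d>h$, the value claimed is $1+d-h$. By (b), the horizontal slices of $G_F(h)$ have dimension $d-h$ for a set of levels of positive Lebesgue measure. We conclude by the slicing inequality \cite[Theorem 7.7]{Mat}: for $A\subset\R^2$ and $1\le\gamma\le2$,
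\[
\int^*\mathcal H^{\gamma-1}\big(A\cap(\R\times\{y\})\big)\,dy\le C\,\mathcal H^\gamma(A).
\]
\end{itemize}

It remains to treat the whole graph. Since $\tau(1)\le0<\tau(p_0)$, we have $h(1)>0$ and $d(1)=h(1)-\tau(1)\ge h(1)$. So $1\in J$, $\tau_F(1)=\tau(1)$, and $\dim_HG_F(h(1))=1-\tau_F(1)$.

Conversely, cover the domain by the intervals $B_i$ of radius $r$ centred at the multiples of $r$ that it contains. They split into three families of disjoint intervals. For any $\epsilon>0$ and small $r$, the graph is therefore covered by at most
\[
C\sum_i\big(1+r^{-1}\Osc_F(B_i)\big)\le C'r^{-1+\tau_F(1)-\epsilon}
\]
squares of side $r$. Its upper box dimension is thus at most $1-\tau_F(1)$, and all the dimensions coincide. \qed

\section{Proof of Theorem \ref{upper}}\label{sec:upper}

Fix $0<a<h$ and $d'>d$. The set $E$ is the union of the sets
\[
E_k=\{x\in E:|f(x')-f(x)|\le|x'-x|^a\text{ whenever }|x'-x|\le1/k\},
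\]
so it is enough to treat one $E_k$. Cover it by subsets of diameters at most $r_i\le1/k$, with $\sum_ir_i^{d'}$ as small as we wish. The graph over the $i$-th subset lies in a rectangle of width $r_i$ and height $r_i^a$.

These rectangles and their vertical sides give $\dim_HG_f(E_k)\le d'/(a\wedge1)$ and $\dim_HR_f(E_k)\le d'/a$. If $a<1$, each rectangle is covered by at most $2r_i^{a-1}$ squares of side $r_i$, so $\dim_HG_f(E_k)\le d'+1-a$.

In case (b) we have $a<1$. The $i$-th rectangle projects on an interval of $l_\theta$ of length at most $2r_i^a$, and its fibres have length at most $r_i/\cos\theta$. Hence the Hausdorff contents of the level sets satisfy
\[
\int^*\mathcal H_\infty^{d'-a}\big(L^y_{f,\theta}(E_k)\big)\,dy\le C\sum_ir_i^{d'},
\]
and so they vanish for almost every $y$. Finally let $a\to h$ and $d'\to d$ along sequences. \qed

\section{Proof of Proposition \ref{key}}\label{sec:key}

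\subsection{Cantor-like sets carrying $\mu_q$}

By \eqref{condition}, we can choose $\delta>0$ so small that, with $\sigma=s+2\delta$,
\begin{equation}\label{drift}
\big(\sigma h(q_0)+\alpha-d(q_0)\big)\chi(q_0)+4\delta<0.
\end{equation}
With $p$ as in Lemma~\ref{martingale}, put $B=1\vee\big\||W_{b-1}|^{-\sigma}\big\|_{p/(p-1)}$, and choose $\epsilon>0$ with $B^\epsilon\le e^\delta$. By H\"older continuity, there is $c\in(0,1]$ such that almost surely the oscillations of $F_W$ and $F_L$ on $[u]$ are at most a random constant times $e^{-c|u|}$.

For $a\in\{0,\sigma\}$ put
\[
T_j^{(a)}=\bar Q_j\,|W_j|^{-a}L_j^{-\alpha}e^{4\delta}.
\]
If $\bar Q$ is replaced by $Q_{q_0}$, the function $\eta\mapsto\E\sum_j\bar Q_j(T_j^{(a)})^\eta$ equals $1$ at $0$ and has a negative derivative there, by \eqref{means} and \eqref{drift}. So we can fix $\eta>0$, and then a window, such that Lemma~\ref{martingale} and \eqref{runs} apply and
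\begin{equation}\label{window}
\E\sum_j\bar Q_j\big(T_j^{(a)}\big)^\eta<1\quad(a=0,\sigma),\qquad \E\sum_j\bar Q_j<e^c.
\end{equation}

Let $N\ge1$. The \emph{gap} of a word $u$ is the word
\[
g(u)=u(b-1)^{N+\lceil\epsilon|u|\rceil}.
\]
Its cylinder lies at the right end of $[u]$. Call a word $u$ \emph{deleted} if it is the gap of some word, or if $T_u^{(a)}>N$ for some $a\in\{0,\sigma\}$. Let $K_N$ be the set of $t\in\Sigma$ with no deleted prefix. These sets are compact and increase with $N$.

Since $\mathbf 1_{\{T>N\}}\le(T/N)^\eta$, it follows from \eqref{product}, \eqref{runs} and \eqref{window} that
\begin{equation}\label{deleted}
\E\sum_{u\text{ deleted}}M_u\le C(\rho^N+N^{-\eta}),\qquad \E\sum_ue^{-c|u|}M_u<\infty.
\end{equation}
The first sum bounds $\sup_{q\in D_0}\mu_q(\Sigma\setminus K_N)$. So almost surely every $\mu_q$ with $q\in D_0$ is carried by $\bigcup_NK_N$.

From now on $N$ and $\theta$ are fixed, and constants may depend on them. We write $X=X_\theta$ and
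\[
A_w(q,\xi)=\int_{[w]\cap K_N}e^{\ii\xi X}\,d\mu_q.
\]

\subsection{The estimate for one parameter}

We claim that, uniformly in $q\in D_0$, $\xi\in\R$ and $n\ge0$,
\begin{equation}\label{second}
\E\sum_{|w|=n}L_w^{-\alpha}|A_w(q,\xi)|^2\le Ce^{-3\delta n}(1+|\xi|)^{-\sigma}.
\end{equation}
Fix $q$ and $\xi$, and let $m=\mu_q|_{K_N}$. Since $m$ has no atoms, we can sort pairs of points by their longest common prefix $u$. This gives
\begin{equation}\label{expand}
|A_w|^2=2\,\mathrm{Re}\sum_{u\succeq w}\ \sum_{j<k}\overline{A_{uj}}\,A_{uk}.
\end{equation}

Fix $u\succeq w$ and letters $j<k$. Put
\[
v=g(uj),\qquad P=L_u^{-\alpha}\,m([uj])\,m([uk]).
\]
Let $\mathcal G$ be the $\sigma$-field generated by the vectors attached to the words that do not have $v$ as a prefix. The set $K_N$ never meets $[v]$, and outside $[v]$ neither $K_N$ nor $\mu_q$ involves the subtree at $v$. So $m$ is $\mathcal G$-measurable, as are $L_w$, $P$, $W_v$ and $L_v$.

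If $t\in[uj]\cap K_N$ and $t'\in[uk]$, then $[v]$ lies between $t$ and $t'$. By \eqref{selfsim}, $X(t')-X(t)$ is the sum of a $\mathcal G$-measurable term and of the increment across the gap,
\[
W_vZ_W(v)\cos\theta+L_vZ_L(v)\sin\theta.
\]
The pair $(Z_W(v),Z_L(v))$ is independent of $\mathcal G$. We condition on $\mathcal G$, apply Lemma~\ref{decay}(a), and use $L_w\ge L_u$, to obtain
\begin{equation}\label{onepair}
\begin{split}
\big|\E\big(L_w^{-\alpha}\overline{A_{uj}}A_{uk}\big)\big|
&\le\E\Big(P\cdot\big(1\wedge C|\xi W_v|^{-\sigma}\big)\Big)\\
&\le C'(1+|\xi|)^{-\sigma}\,\E\big(P+P|W_v|^{-\sigma}\big).
\end{split}
\end{equation}

Now $P=0$ if $u$ is deleted, and $T_u^{(a)}\le N$ otherwise. Write $W_v=W_uW_j(u)W'$, where $W'$ is a product of $\ell=N+\lceil\epsilon(|u|+1)\rceil$ independent copies of $W_{b-1}$ from the subtree at $uj$. For $a\in\{0,\sigma\}$, the variable $P|W_v|^{-a}$ is then at most
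\[
Ne^{-4\delta|u|}\cdot Q_{q,u}\cdot\frac{\bar Q_j(u)\bar Q_k(u)}{|W_j(u)|^{a}}\cdot\bar Y(uk)\cdot\frac{\bar Y(uj)}{|W'|^{a}}.
\]
The four random factors are independent. By H\"older's inequality, the last one has expectation at most $\|\bar Y\|_pB^\ell\le Ce^{\delta|u|}$. Therefore
\begin{equation}\label{pairmass}
\E\big(P|W_v|^{-a}\big)\le Ce^{-3\delta|u|}\,\E Q_{q,u}.
\end{equation}
The numbers $\E Q_{q,u}$ sum to $1$ over each generation. So the case $a=0$ allows us to take expectations term by term in \eqref{expand}, after multiplying by $L_w^{-\alpha}$. Summing \eqref{onepair} with the help of \eqref{pairmass} gives \eqref{second}.

If $q_0=\pm\infty$, the core is a single point, and \eqref{second} shows that the sum in \eqref{energy} has finite expectation. It remains to treat $q_0\in J$.

\subsection{From one parameter to all parameters}

We use the following consequence of Nikolskii's inequality for polynomials.

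\begin{lemma}\label{analytic}
Let $f$ be holomorphic on $\{|z|<2\}$, with $|f|\le M$. For every integer $n\ge1$,
\[
\sup_{[-1,1]}|f|\le n\|f\|_{L^2[-1,1]}+4n2^{-n}M.
\]
\end{lemma}

\begin{proof}
Let $f_n$ be the Taylor polynomial of $f$ of degree $n-1$ at $0$. By Cauchy's estimates, $|f-f_n|\le2^{1-n}M$ on $[-1,1]$. The $j$-th orthonormal Legendre polynomial is bounded on $[-1,1]$ by $\sqrt{j+1/2}$. Expanding $f_n$ in this basis and using the Cauchy--Schwarz inequality, we get $\sup_{[-1,1]}|f_n|\le(n/\sqrt2)\|f_n\|_{L^2[-1,1]}$. The lemma follows from these two bounds.
\end{proof}

To apply the lemma, we extend $A_w$ to complex parameters. Put $\varphi(u)=e^{\ii\xi X(u)}$ if no prefix of $u$, including $u$ itself, is deleted, and $\varphi(u)=0$ otherwise. Then $\varphi(t|_n)\to\mathbf 1_{K_N}(t)e^{\ii\xi X(t)}$ for every $t$. Writing $u^*$ for the parent of $u$, bounded convergence gives
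\begin{equation}\label{series}
A_w(q,\xi)=\mu_q([w])\varphi(w)+\sum_{u\succeq w,\ u\ne w}\mu_q([u])\big(\varphi(u)-\varphi(u^*)\big).
\end{equation}
In the rest of this section the constants may be random, but they do not depend on the words or on $\xi$. We have
\[
|\varphi(u)-\varphi(u^*)|\le\mathbf 1_{\{u\text{ deleted}\}}+C|\xi|e^{-c|u|}.
\]
By \eqref{deleted}, almost surely the series \eqref{series} converges absolutely and uniformly when $q$ is replaced by $z\in D$. So it is holomorphic inside $D$. Since $M_w\le Ce^{c|w|}$, again by \eqref{deleted}, we get
\[
\sup_{z\in D}|A_w(z,\xi)|\le C\,\Gamma,\qquad\text{where }\Gamma=e^{|w|}(1+|\xi|).
\]
Rescale $D$ and apply Lemma~\ref{analytic} with $n=\lceil\Gamma^{\delta/2}\rceil$. Since $2^{-n}$ decays faster than any power of $\Gamma$, we obtain, for every $r>0$,
\[
\sup_{q\in D_0}|A_w(q,\xi)|^2\le C_r\Big(\Gamma^\delta\int_{D_0}|A_w(q,\xi)|^2\,dq+\Gamma^{-r}\Big).
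\]
Thus, for all $q\in D_0$ at once, the sum in \eqref{energy} is at most $C_rS$, where
\[
S=\sum_w\frac{e^{\delta|w|}}{L_w^\alpha}\int_\R\Big(\Gamma^\delta\int_{D_0}|A_w(q,\xi)|^2\,dq+\Gamma^{-r}\Big)(1+|\xi|)^{s-1}\,d\xi.
\]
By \eqref{second} and the choice $\sigma=s+2\delta$, the first term contributes to $\E S$ at most a deterministic multiple of
\[
\sum_{n\ge0}e^{-\delta n}\int_\R(1+|\xi|)^{-1-\delta}\,d\xi<\infty.
\]
By \eqref{product}, the contribution of the second term is finite when $r$ is large. Hence $S<\infty$ almost surely, which proves \eqref{energy}.

The only exceptional events that depend on $\theta$ are the events $\{S=\infty\}$, one for each $N$, and $S$ is jointly measurable in $(\theta,\omega)$. For $q_0=\pm\infty$, the sum in \eqref{energy} itself plays the role of $S$. \qed

\section{Proofs of Lemmas \ref{decay}, \ref{martingale} and \ref{exponent}}\label{sec:lemmas}

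\subsection{Proof of Lemma \ref{decay}}

We adapt the method of \cite{Liu}. It is applied to $Z_W$ alone in \cite{Jin}; see \cite{Lec} for general multivariate results. We use the identity $Z_U=\sum_{|u|=n}U_uZ_U(u)$ and the variable $\Lambda=\min_j(|W_j|\wedge L_j)\in(0,1)$, which has all negative moments.

\medskip
\noindent\textbf{Step 1.} \emph{Let $\psi:(0,\infty)\to[0,1]$ decrease to $0$ and satisfy $\psi(r)\le\E\big(\psi(\Lambda r)^2\big)$. Then $r^\sigma\psi(r)$ is bounded for every $\sigma>0$.}

Put $\beta=1/(2\E\Lambda^{-\sigma})$, and choose $r_0$ with $\psi(r_0)\le\beta$. For all $r>0$,
\[
\psi(r)\le\PP(\Lambda r<r_0)+\beta\,\E\psi(\Lambda r)\le Cr^{-\sigma}+\beta\,\E\psi(\Lambda r).
\]
By induction, $\psi(r)\le2Cr^{-\sigma}+\beta^n$ for every $n$, which proves the claim.

The claim applies to $\psi(r)=\E e^{-rZ_L}$. So $b^n\PP(Z_L\le e^{-\epsilon n})\le eb^n\psi(e^{\epsilon n})$ is summable, and the Borel--Cantelli lemma gives (b).

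\medskip
\noindent\textbf{Step 2.} By (H3), $Z_W$ is not constant. Suppose that $(Z_W,Z_L)$ is supported by a line, so that $Z_L=c_1Z_W+c_2$. Then
\[
c_1\sum_j(L_j-W_j)Z_W(j)=c_2\Big(1-\sum_jL_j\Big).
\]
Given $(W,L)$, the $Z_W(j)$ are independent and nonconstant. So $c_1(L-W)=0$ almost surely. Since the case $W=L$ is excluded, $c_1=0$ and $Z_L$ is constant.

If $Z_L$ is constant, put $Z=Z_W$ and $T_u=W_u$. Otherwise put $Z=(Z_W,Z_L)$ and $T_u=\mathrm{diag}(W_u,L_u)$. In both cases $Z$ is not supported by an affine hyperplane, and $\phi(x)=|\E e^{\ii x\cdot Z}|$ satisfies
\begin{equation}\label{functional}
\phi(x)\le\E\prod_{|u|=n}\phi(T_ux).
\end{equation}
Also $\max_{|u|=n}\|T_u\|\to0$ almost surely, because $\E\sum_u\|T_u\|^{p_0}<\infty$.

We have $\phi(x)<1$ for $x\ne0$. Otherwise, by \eqref{functional}, the closed subgroup $\{\phi=1\}$ would contain nonzero points $T_ux$ tending to $0$. It would then contain a line, and $Z$ would be supported by a hyperplane.

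\medskip
\noindent\textbf{Step 3.} Choose $n\ge1$, and then $\kappa\in(0,1)$, such that with probability at least $3/4$ all the diagonal entries of all the $T_u$ with $|u|=n$ have modulus in $[\kappa,1]$. For $R>1$, let $m_R<1$ be the maximum of $\phi$ on $\{\kappa\le|x|\le R\}$. If it is attained at a point with $|x|\ge1$, then \eqref{functional} gives $m_R\le\frac14+\frac34m_R^2$, and so $m_R\le\frac13$. Hence, for every $R$,
\[
m_R\le\tfrac13\vee\max_{\kappa\le|x|\le1}\phi(x)<1.
\]
Thus $\psi(r)=\sup_{|x|\ge r}\phi(x)$ decreases to a limit $l<1$. By \eqref{functional}, $\psi(r)\le\E\big(\psi(\Lambda r)^2\big)$. So $l\le l^2$, and therefore $l=0$. Step 1 now gives (a). \qed

\subsection{Proof of Lemma \ref{martingale}}

This is the argument of \cite{Big,Bar}. By \eqref{means}, $\E\sum_jQ_{q_0,j}^p<1$ for some $p\in(1,2]$. So $\beta=\E\sum_j\bar Q_j^p<1$ on a small window. The increments of the martingale $\sum_{|u|=n}Q_{z,u}$ are
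\[
\Delta_n(z)=\sum_{|u|=n}Q_{z,u}\Big(\sum_jQ_{z,j}(u)-1\Big).
\]
Given the first $n$ generations, the terms are independent and centred. For such terms $\zeta_u$, the von Bahr--Esseen inequality \cite{vBE} states that $\E|\sum\zeta_u|^p\le C\sum\E|\zeta_u|^p$. Hence $\sup_D\E|\Delta_n(z)|^p\le C\beta^n$. By Cauchy's formula, $\E\sup|\Delta_n|^p\le C\beta^n$ on any smaller window. This proves the assertions on convergence and moments.

Let $q_0\in J$. If $Y_q$ vanishes at some $q\in D_0$, then so does each of the $b$ independent copies $Y_q(j)$. The probability of this event is thus at most its own $b$-th power, so it is $0$ or $1$. It is less than $1$ for a small core, since $q\mapsto Y_q$ is continuous and $\E Y_{q_0}=1$. Countably many such cores cover $J$. \qed

\subsection{Proof of Lemma \ref{exponent}}

For $q\in J$ the result is in \cite{BJ}. The following proof also covers $q=\pm\infty$.

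Let $\Xi$ be the maximum of the variables $O^{\pm1}$ and $(L_jZ_L(j))^{\pm1}$, $j\in\A$. Since $O\ge|Z_W|$, Lemma~\ref{decay} and Step 1 of its proof give $\E\,\Xi^{1/2}<\infty$. Fix $q_0\in\bar J$ and $\epsilon>0$, and let $T$ be one of the four vectors
\[
T_j=e^{-\epsilon}\big(L_je^{\chi(q_0)}\big)^{\pm1},\qquad T_j=e^{-\epsilon}\big(|W_j|e^{h(q_0)\chi(q_0)}\big)^{\pm1}.
\]
By \eqref{means}, $\E\sum_jQ_{q_0,j}\log T_j=-\epsilon$. So for a small $\eta>0$, and then a small window, we have $\E\sum_j\bar Q_jT_j^\eta<1$ and $\E(\bar Y\Xi^\eta)<\infty$. Therefore
\[
\E\sum_uM_u\big(T_u\,\Xi(u)\big)^\eta<\infty.
\]
It follows that almost surely, for all $q\in D_0$, we have $T_{t|_n}\Xi(t|_n)\to0$ for $\mu_q$-almost every $t$. In the same way, \eqref{runs} with $N=0$ shows that for large $n$ the $\lceil\epsilon n\rceil$ letters following $t|_n$ are not all equal.

For each rational $\epsilon>0$, cover $\bar J$ by countably many such cores, on each of which $\chi$ and $h\chi$ vary by at most $\epsilon$. We find that almost surely, for all $q\in\bar J$ and $\mu_q$-almost every $t$, with $h=h(q)$ and $\chi=\chi(q)$,
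\[
\Osc_F(I_{t|_n})=e^{-nh\chi+o(n)},\qquad |I_{t|_nj}|=e^{-n\chi+o(n)}\quad(j\in\A).
\]
Moreover, for every $\epsilon>0$ and large $n$, the interval $I_{t|_n}$ contains, on each side of $x=F_L(t)$, an interval $I_{t|_mj}$ with $n\le m\le(1+\epsilon)n$. So for large $n$,
\[
B\big(x,e^{-(1+2\epsilon)n\chi}\big)\subset I_{t|_n}\subset B\big(x,e^{-(1-\epsilon)n\chi}\big).
\]
Hence $h/(1+2\epsilon)\le h_F(x)\le h/(1-\epsilon)$ for every $\epsilon\in(0,1)$, that is, $h_F(x)=h$. \qed

\end{document}
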